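\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\newcommand{\Aug}{\mathcal{A}ug_+}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{The cardinality of periodic representation categories of Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the size of every isomorphism class of representations of the
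Chekanov--Eliashberg dga of a Legendrian link in $\R^3$, for every grading period
and every graded rank. This settles a conjecture of Ng, Rutherford, Shende and
Sivek about individual augmentations: it is true for knots, and for links it
requires a correction term, which we determine. We deduce categorical formulas
for colored ruling polynomials, compare them with a zeta-regularized homotopy
cardinality, and prove an analogue in every odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an $\ell$-component Legendrian link in standard contact $\R^3$,
with Chekanov--Eliashberg dga $\cA$. The number of augmentations $\cA\to\F_q$
depends on the diagram of $\Lambda$, but after a normalization it becomes a value
of the ruling polynomial \cite{NS,HR}. Ng, Rutherford, Shende and Sivek
\cite{NRSS} explained the normalization by means of the augmentation category
$\Aug$ of \cite{NRSSZ}. In the $\Z$-graded case they proved that its homotopy
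cardinality \cite{BD} is
\begin{equation}\label{eq:nrss}
\sum_{[\e]}\frac{1}{|\Aut(\e)|}\prod_{i\ge1}|H^{-i}\Hom(\e,\e)|^{(-1)^{i+1}}
=q^{(tb-\chi_*)/2}(q-1)^{-\ell}\,\#\{\cA\to\F_q\},
\end{equation}
where $\chi_*$ is a signed count of Reeb chords. Murray \cite{Mur} extended this
to $\Z$-graded representations of higher rank, for knots.

If degrees are taken modulo $N>0$, the product in \eqref{eq:nrss} is infinite.
The size of an isomorphism class then involves the dimension of the space $B^0$
of degree zero coboundaries, and for even $N$ linear algebra alone does not
recover this dimension from cohomology. Suppose that $N$ is even and that all
components have rotation number zero. For $N>0$ one puts
$\chi_*=\sum_a(-1)^{|a|}(2\lfloor |a|/N\rfloor+1)$, summed over Reeb chords.
Conjecture~19 of \cite{NRSS} predicts that every $\Z/N$-graded augmentation
satisfies
\begin{equation}\label{eq:conj}
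2\dim\Hom^0(\e,\e)-2\dim B^0(\e,\e)-\ell-\chi_*
=2\dim H^0\Hom(\e,\e)-\dim H^1\Hom(\e,\e).
\end{equation}
Summing over $\e$ would give a categorical formula for the ruling polynomial.
Gorsky and Haiden \cite[Theorem 1.4]{GH} proved that summed formula for knots,
and with a modified exponent for links and tangles, by gluing Calabi--Yau
structures. They suggest that periodic versions of Murray's theorem should also
hold. To our knowledge, both these and the identity \eqref{eq:conj} itself have
remained open.

We treat all of these cases together. Fix $N\ge0$ and a field $\kk$, of
characteristic $2$ if $N$ is odd, so that $\Z/N$-graded dgas make sense. Let
$\Lambda=\Lambda_1\cup\dots\cup\Lambda_\ell$ carry a $\Z/N$-valued Maslov
potential and one base point on each component. We make no further assumption on
rotation numbers. For a Reeb chord $a$, let $r(a)$ and $c(a)$ index the components
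containing its upper and lower ends. Fix finite-dimensional $\Z/N$-graded vector
spaces $V_1,\dots,V_\ell$, put $V=\bigoplus V_i$, and let $G$ be the product of
their groups of degree zero automorphisms. A \emph{representation} $\rho$ of $\cA$
on $V$ consists of automorphisms $\rho(t_i)$ of $V_i$ of degree $0$ and maps
$\rho(a)\colon V_{c(a)}\to V_{r(a)}$ of degree $-|a|$, such that
$\rho\circ\partial=0$. Augmentations are the case $V_i=\kk$.

Representations are the objects of a category whose morphism complexes are
recalled in Section~\ref{sec:counting}. Write $h^k=\dim H^k\Hom(\rho,\rho)$. The
maps $\rho(t_i)$ define a graded local system $\mathcal V$ on $\Lambda$, and we
let $I^k$ be the image of the restriction map
\[
H^k\Hom(\rho,\rho)\longrightarrow H^k(\Lambda;\End\mathcal V).
\]
Let $\theta$ be the dimension of the space of degree $-1$ endomorphisms of
$\mathcal V$. It vanishes if $N\neq1$ and $V$ lies in degree $0$. We weight
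$\rho$ using the exponent
\[
\gamma(\rho)=2h^0-h^1-\dim I^0+\theta.
\]
In rank one and for even $N$, this agrees with the exponent of \cite{GH}.

We also need a replacement for $\chi_*$. Put
$n_i=\sum_a\dim\Hom^{i-|a|}(V_{c(a)},V_{r(a)})$. For even $N$, orient $\Lambda$
according to the parity of its potential and put
$v_i=\dim V_i^{\rm ev}-\dim V_i^{\rm odd}$. Let $\omega$ be the function on the
plane given by $\sum v_i\omega_i$, where $\omega_i$ is the winding number of the
Lagrangian projection of $\Lambda_i$. On an edge or a crossing, give $\omega$ the
average of its values on the two or four adjacent regions. The integral of
$\omega^2$ with respect to Euler characteristic is
\[
W=\int\omega^2\,d\chi=\sum_{\text{regions }F}\chi(F)\,\omega(F)^2
-\sum_{\text{edges }E}\omega(E)^2+\sum_{\text{crossings }a}\omega(a)^2 .
\]
Integrals of this kind appear in Viro's formulas for Arnold's invariants of plane
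curves \cite{Vir}. Define
\[
\nu=\begin{cases}
\sum_{i\ge0}(-1)^in_i+\sum_{i<0}(-1)^{i+1}n_i, & N=0,\\[1ex]
\sum_{i=0}^{N-1}(-1)^in_i, & N\text{ odd},\\[1ex]
\frac1N\Big(\sum_{i=0}^{N-1}(-1)^i(N-1-2i)\,n_i-2W\Big), & N>0\text{ even}.
\end{cases}
\]
For augmentations, $\nu=\chi_*$ in the setting of \eqref{eq:conj}
(Lemma~\ref{lem:chi}).

\begin{theorem}\label{thm:card}
For every $N$, $\Lambda$ and $V$, and every representation $\rho$ over $\F_q$,
\[
\#\{\rho'\mid\rho'\cong\rho\}=\frac{|G|}{|\Aut(\rho)|}\,q^{(\nu+\gamma(\rho))/2}.
\]
Hence every function $f$ on isomorphism classes satisfies
\begin{equation}\label{eq:sum}
\sum_{[\rho]}f(\rho)\,\frac{q^{\gamma(\rho)/2}}{|\Aut(\rho)|}
=\frac{q^{-\nu/2}}{|G|}\sum_{\rho}f(\rho).
\end{equation}
\end{theorem}

The theorem rests on the following identity, which holds over any field $\kk$ as
above.

\begin{theorem}\label{thm:rank}
Every representation $\rho$ satisfies
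\[
2\big(\dim\Hom^0(\rho,\rho)-\dim B^0(\rho,\rho)-\dim G\big)-\nu=\gamma(\rho).
\]
\end{theorem}

\begin{corollary}\label{cor:conj}
In the setting of \eqref{eq:conj}, the left side exceeds the right side by
exactly $\ell-\dim I^0$. Thus \cite[Conjecture 19]{NRSS} is true for all knots and
all even $N\ge0$. For each such $N$ it is false for a Legendrian Hopf link.
\end{corollary}

Combining Theorem~\ref{thm:card} with the work of Leverson--Rutherford \cite{LR}
and Murray--Rutherford \cite{MR} gives the periodic form of Murray's theorem. By
letting $f$ be a character, we reach every color.

\begin{corollary}\label{cor:color}
Let $\Lambda$ be a knot with rotation number zero, and let $V=\F_q^d$ in degree
$0$. For every $N\ge0$, the sum $\sum_{[\rho]}q^{\gamma(\rho)/2}/|\Aut(\rho)|$ is
the $d$-colored $N$-graded ruling polynomial $R^N_{d,\Lambda}(q)$. For $N=2$ and
every partition $\lambda$ of $d$,
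\[
\sum_{[\rho]}\chi^\lambda(\rho(t))\,\frac{q^{\gamma(\rho)/2}}{|\Aut(\rho)|}
=P_{\lambda,\Lambda}(a,q)\big|_{a^{-1}=0}.
\]
Here $\chi^\lambda$ is the unipotent character of $GL_d(\F_q)$ indexed by
$\lambda$, and $P_{\lambda,\Lambda}$ is the $\lambda$-colored HOMFLY-PT polynomial
of $\Lambda$ with its contact framing.
\end{corollary}

It is observed in \cite[Section 4]{NRSS} that the periodic count has no evident
relation to homotopy cardinality. One can be obtained by regularizing the product
in \eqref{eq:nrss}. The series
$Z_\rho(s)=\sum_{i\ge1}(-1)^{i+1}h^{-i}\,i^{-s}$ continues analytically to $s=0$,
and we call $\sum_{[\rho]}q^{Z_\rho(0)}/|\Aut(\rho)|$ the \emph{regularized
homotopy cardinality}. For $N=0$ it is the usual one.

\begin{theorem}\label{thm:zeta}
Suppose that $V$ lies in degree $0$. For even $N$, put
$tb_V=\sum_a(-1)^{|a|}\dim V_{r(a)}\dim V_{c(a)}$. Then
\[
Z_\rho(0)-\tfrac12\gamma(\rho)=\begin{cases}
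tb_V/2, & N=0,\\ 0, & N\text{ odd},\\ (tb_V+\dim I^0)/N, & N>0\text{ even}.
\end{cases}
\]
\end{theorem}

For $N=0$, Theorems~\ref{thm:card} and~\ref{thm:zeta} recover \eqref{eq:nrss} and
Murray's theorem. For a knot of rotation number zero, they show that the
regularized homotopy cardinality of the augmentation category is
$R^N_\Lambda(q^{1/2}-q^{-1/2})$ if $N$ is odd, and
$q^{(tb+1)/N}R^N_\Lambda(q^{1/2}-q^{-1/2})$ if $N>0$ is even.

The proof of Theorem~\ref{thm:rank} uses the complex by which Sabloff \cite{Sab}
and Ekholm--Etnyre--Sabloff \cite{EES09} established duality; see \cite{DG} for
higher rank and \cite{MS} for an $A_\infty$ refinement. This complex is acyclic
because one copy of $\Lambda$ can be slid away from another. We use the fact that
the sliding also determines the rank of its differential in each degree. This is
close in spirit to the study of torsion in Floer theory by bifurcations
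\cite{Sul}. The argument does not involve rulings, and so it also applies to
Legendrians of any odd dimension (Theorem~\ref{thm:high}).

Section~\ref{sec:counting} counts isomorphic representations.
Section~\ref{sec:duality} proves Theorems~\ref{thm:card} and~\ref{thm:rank} and
Corollary~\ref{cor:conj}. Sections~\ref{sec:color} and~\ref{sec:zeta} prove
Corollary~\ref{cor:color} and Theorem~\ref{thm:zeta}, and Section~\ref{sec:high}
treats higher dimensions.

\section{Counting}\label{sec:counting}

The plan of this section follows \cite[Section 2]{NRSS} and \cite{Mur}, with the
derived category taking the place of $A_\infty$ operations. Degrees lie in $\Z/N$,
and all signs are to be ignored when $N$ is odd.

Let $R=\bigoplus_{i=1}^\ell\kk e_i$, where the $e_i$ are orthogonal idempotents.
We regard $\cA$ as generated over $R$ by the invertible elements
$t_i\in e_i\cA e_i$ and the chords $a\in e_{r(a)}\cA e_{c(a)}$. Order the chords
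$a_1,a_2,\dots$ by height. Let $\cA_{-1}=R$, let $\cA_0$ be generated over $R$ by
the $t_i^{\pm1}$, and let $\cA_j$ be generated by $\cA_0$ and $a_1,\dots,a_j$.
Then $\partial t_i=0$ and $\partial a_j\in\cA_{j-1}$.

An element of $\Hom^k(\rho,\rho')$ is a pair $(\phi,K)$. Here
$\phi\in\End_R(V)$ has degree $k$, and $K\colon\cA\to\End(V)$ is an $R$-bimodule
map such that $K(w)$ has degree $k-1-|w|$ and
\[
K(ww')=K(w)\rho(w')+(-1)^{(k-1)|w|}\rho'(w)K(w').
\]
Such a derivation is freely determined by its values on the $t_i$ and the chords.
The differential is
\begin{equation}\label{eq:d}
d(\phi,K)=\big(0,\ w\mapsto K(\partial w)+\phi\rho(w)-(-1)^{k|w|}\rho'(w)\phi\big).
\end{equation}
Writing $g_k=\dim\End_R^k(V)$, we have $\dim G=g_0$ and
$\dim\Hom^k=g_k+g_{k-1}+n_{k-1}$.

\begin{lemma}\label{lem:derived}
The complex $\Hom(\rho,\rho')$ computes morphisms from $(V,\rho)$ to $(V,\rho')$
in the derived category of $\cA$-modules, compatibly with restriction to each
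$\cA_j$. A degree zero cocycle $(\phi,K)$ represents an isomorphism if and only if
$\phi\in G$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the kernel of $\cA\otimes_R\cA\to\cA$. Bimodule maps out of
$\Omega$ are derivations, and $\Omega$ is free on the elements
$w\otimes1-1\otimes w$, where $w$ is a chord or some $t_i$. The multiplication map
splits as a map of right modules, so the cone of
$\Omega\otimes_\cA V\to\cA\otimes_RV$ is a resolution of $(V,\rho)$. The height
ordering shows that it is semi-free. Maps from it to $(V,\rho')$ form the complex
\eqref{eq:d}, up to the usual signs. The construction is natural for the
inclusions $\cA_j\subset\cA$. Restriction to $R$ sends $(\phi,K)$ to $\phi$, and
it detects isomorphisms.
\end{proof}

We take isomorphism and $\Aut(\rho)$ in this derived category. For $V_i=\kk$,
formula \eqref{eq:d} is the differential $m_1$ of $\Aug$ with source and target
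interchanged: $\phi$, $\rho'(t_i)^{-1}K(t_i)$ and $K(a)$ are the coefficients of
the generators $y_i^+$, $x_i^+$ and $a^+$. The criterion for isomorphism is also
the same \cite[Section 2]{NRSS}. So our isomorphism classes, the numbers
$|\Aut(\rho)|$ and the $h^k$ are those of $\Aug$. Likewise they are those of
\cite{Mur} in the setting of that paper.

\begin{lemma}\label{lem:unique}
Fix $\rho$, an element $\phi\in G$, and values of the appropriate degrees for $K$
on the generators. There is exactly one representation $\rho'$ for which
$(\phi,K)$ is a cocycle in $\Hom^0(\rho,\rho')$.
\end{lemma}

\begin{proof}
The cocycle condition forces $\rho'(t_i)=\phi\rho(t_i)\phi^{-1}$ and
$\rho'(a_j)=(\phi\rho(a_j)+K(\partial a_j))\phi^{-1}$. Since $K(\partial a_j)$
involves $\rho'$ only on $\cA_{j-1}$, these equations define $\rho'$ recursively.
Suppose that $\rho'\partial=0$ on $\cA_{j-1}$. Then $K\partial+\phi\rho-\rho'\phi$
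is a derivation on $\cA_{j-1}$ that vanishes on generators, so it is zero.
Evaluating it on $\partial a_j$ gives $\rho'(\partial a_j)=0$.
\end{proof}

For a complex $X$, write $b^k(X)$ for the dimension of its coboundaries in degree
$k$, and $h^k(X)=\dim H^k(X)$. If $0\to X'\to X\to X''\to0$ is exact, then
\begin{equation}\label{eq:ses}
b^{k+1}(X)=b^{k+1}(X')+b^{k+1}(X'')+\rank\big(H^k(X'')\to H^{k+1}(X')\big).
\end{equation}
Indeed, $B^{k+1}(X)$ surjects onto $B^{k+1}(X'')$. The kernel contains
$B^{k+1}(X')$, and the quotient of the kernel by this subspace is the image of the
connecting map.

\begin{proposition}\label{prop:b}
The numbers $b^k(\Hom(\rho,\rho'))$ depend only on the isomorphism classes of
$\rho$ and $\rho'$.
\end{proposition}

\begin{proof}
Let $X_j$ be the complex \eqref{eq:d} formed over $\cA_j$. The restriction
$X_j\to X_{j-1}$ is onto. Both its kernel and $X_{-1}$ have zero differential. By
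\eqref{eq:ses},
\[
b^{k+1}(\Hom(\rho,\rho'))=\sum_{j\ge0}\dim\coker\big(H^k(X_j)\to H^k(X_{j-1})\big).
\]
By Lemma~\ref{lem:derived}, the maps on the right are induced by restriction
functors between derived categories. Their ranks therefore do not change when
$\rho$ or $\rho'$ is replaced by an isomorphic object.
\end{proof}

\begin{corollary}\label{cor:orbit}
Over $\F_q$ we have
\[
\#\{\rho'\mid\rho'\cong\rho\}
=\frac{|G|}{|\Aut(\rho)|}\,q^{\dim\Hom^0(\rho,\rho)-\dim B^0(\rho,\rho)-\dim G}.
\]
\end{corollary}

\begin{proof}
Count pairs consisting of a representation $\rho'$ and a cocycle in
$\Hom^0(\rho,\rho')$ that represents an isomorphism. By Lemmas~\ref{lem:derived}
and~\ref{lem:unique}, there are $|G|\,q^{\dim\Hom^0(\rho,\rho)-\dim G}$ of them. By
Proposition~\ref{prop:b}, each $\rho'\cong\rho$ occurs in
$|\Aut(\rho)|\,q^{\dim B^0(\rho,\rho)}$ pairs.
\end{proof}

\section{Sliding the two-copy}\label{sec:duality}

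Fix $\rho$ and abbreviate $\Hom(\rho,\rho)$ to $\Hom_+$. The pairs with $\phi=0$
and all $K(t_i)=0$ form a subcomplex $\Hom_-$, and we have an exact sequence
\begin{equation}\label{eq:pm}
0\to\Hom_-\to\Hom_+\to C\to0 .
\end{equation}
The quotient has $C^k=\End_R^k(V)\oplus\End_R^{k-1}(V)$, and its differential is
the commutator with the monodromy. It computes $H^*(\Lambda;\End\mathcal V)$, and
$I^k$ is the image of $H^k(\Hom_+)$ in $H^k(C)$.

Ranks are sensitive to signs, so we need to be explicit about them. Cut the
boundary of an immersed disk at its corners. Number the resulting arcs
$0,\dots,n$ counterclockwise, starting from the positive corner. Put $o_j=1$ if
the $j$th arc follows the orientation of the link, and $o_j=-1$ otherwise. We use
the convention of \cite[Section 2.1]{LR}; the other usual conventions give
isomorphic dgas, cf.\ \cite[Appendix A]{Ng}. In this convention the sign of the
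disk is $o_0$ times one factor for each corner, namely the sign $o$ of the
adjacent arc on the understrand. Thus the sign is
\begin{equation}\label{eq:sign}
\sigma=(o_0o_1\cdots o_n)\,o_n=o_0\cdots o_{n-1}.
\end{equation}
The sign $o$ changes across a negative corner exactly when the crossing has odd
degree, and across a positive corner exactly when it has even degree.

Let $\Lambda^1\cup\Lambda^2$ be the Lagrangian projection $2$-copy of
\cite[Section 4.2.2]{NRSSZ}. The pure chords of each copy generate a copy of
$\cA$. The mixed chords with $\Lambda^1$ on top are $a^{12}$, $x_i$ and $y_i$, of
degrees $|a|$, $0$ and $-1$. Those with $\Lambda^2$ on top are $a^{21}$, of degree
$|a|$. Put $y=\sum y_i$, and let $D$ be the degree zero derivation with
$D(a)=a^{12}$ and $D(t_i)=t_ix_i$. The terms of the differential that contain
exactly one mixed letter are
\begin{equation}\label{eq:copy}
\begin{gathered}
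\partial y_i=0,\qquad \partial x_i=y_i-t_i^{-1}y_it_i,\qquad
\partial a^{12}=D(\partial a)-ya+(-1)^{|a|}ay,\\
\partial a^{21}=\sum\sigma\,u\,b^{21}u'.
\end{gathered}
\end{equation}
The last sum is over all terms $\sigma\,ubu'$ of $\partial a$ with a distinguished
chord $b$. The disks here are listed in \cite[Proposition 4.14]{NRSSZ}, and their
signs follow from \eqref{eq:sign}. A disk parallel to a disk of $\Lambda$ keeps its
sign, except that an extra corner at $x_i$ contributes a factor $o$. This accounts
for $D(t_i^{-1})=-x_it_i^{-1}$. A thin triangle has sign $o_0o_1$, which is $-1$
exactly when its first negative corner is odd. The two thin bigons at $x_i$ have
signs $o_0=\pm1$.

Now translate $\Lambda^1$ upward until it lies entirely above $\Lambda^2$. The
projection is unchanged, but each crossing $a^{21}$ is switched and becomes a
chord $p_a$ of degree $-1-|a|$. All mixed chords now have $\Lambda^1$ on top. The
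words containing a mixed letter therefore contain exactly one, and they form a dg
bimodule $M$, free on the mixed chords.

\begin{lemma}\label{lem:M}
The $p_a$ generate a dg sub-bimodule $M'\subset M$. The differential of $M/M'$ is
given by the first line of \eqref{eq:copy}. Each term $\sigma\,ubu'$ of
$\partial a$ contributes $(-1)^{|a|+1+|u|}\sigma\,u'p_au$ to $\partial p_b$, and
these are all the terms of $\partial p_b$.
\end{lemma}

\begin{proof}
A disk counted in $M$ has two mixed corners, one positive and one negative. If
neither is at a switched crossing, the disk is counted in the same way before and
after the translation. If only the positive corner is at a switched crossing, then
the disk had no positive corner before the translation. Stokes' theorem excludes
this.

It remains to consider disks with a positive corner at $p_b$ and a negative corner
at $p_a$. These are exactly the disks that contributed some $\sigma\,ub^{21}u'$ to
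$\partial a^{21}$, and they now read $u'p_au$. By \eqref{eq:sign}, the ratio of
the two signs is the product of the signs $o$ of the two final arcs. The corners
that separate these arcs are $p_a$ and the chords in $u$, all of them negative.
So the ratio is $(-1)^{|p_a|+|u|}$.
\end{proof}

Let $T^k$ be the space of maps $f\colon M\to\End(V)$ of degree $k-1$ with
$f(wmw')=(-1)^{(k-1)|w|}\rho(w)f(m)\rho(w')$, and put $df=f\circ\partial$.

\begin{proposition}\label{prop:T}
There is an exact sequence $0\to\Hom_+\to T\to T''\to0$ in which $(T'')^k$ is dual
to $\Hom_-^{1-k}$, and the differential of $T''$ is, up to sign, the transpose of
that of $\Hom_-$.
\end{proposition}

\begin{proof}
Consider the subcomplex of maps that vanish on $M'$. The assignment
$f\mapsto(-f(y),f\circ D)$ identifies it with $\Hom_+$, as one sees by comparing
\eqref{eq:copy} with \eqref{eq:d}. The quotient $T''$ consists of the maps defined
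on $M'$. For $f\in(T'')^k$ and $K\in\Hom_-^{1-k}$, the supertrace gives a perfect
pairing
\[
\langle f,K\rangle=\sum_a(-1)^{(k-1)|a|}\str\big(f(p_a)K(a)\big).
\]
Now let $K\in\Hom_-^{-k}$. For a term $\sigma\,ubu'$ of $\partial a$, put
$S=\sigma\str\big(f(p_a)\rho(u)K(b)\rho(u')\big)$. Moving $\rho(u')$ from the
front of a supertrace to the back costs a sign $(-1)^{|u'|}$. So
Lemma~\ref{lem:M} gives
\[
\langle df,K\rangle=\sum(-1)^{k|b|+|a|+1+|u|+k|u'|}S,\qquad
\langle f,dK\rangle=\sum(-1)^{(k-1)(|a|+|u|)}S .
\]
Since $|a|=|u|+|b|+|u'|+1$, we obtain
$\langle df,K\rangle=(-1)^{k+1}\langle f,dK\rangle$.
\end{proof}

Next, slide $\Lambda^1$ in the $x$-direction until the projections of the two
copies are disjoint. This is a Legendrian isotopy during which $\Lambda^1$ stays
above $\Lambda^2$. After a small perturbation, the diagram changes by finitely many
triple point moves, base point moves, and births or deaths of bigons between the
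two copies. For even $N$, let $\omega^1$ and $\omega^2$ be the functions $\omega$
of the two copies, and put $J=-2\int\omega^1\omega^2\,d\chi$. At the end of the
isotopy $J=0$.

\begin{lemma}\label{lem:J}
The number $J$ changes only at births and deaths. The birth of a bigon with
positive corner $e$, between copies of $\Lambda_i$ and $\Lambda_j$, adds
$(-1)^{|e|}v_iv_j$ to $J$. At the start of the isotopy, $J=\sum v_i^2-2W$.
\end{lemma}

\begin{proof}
Work in a disk containing a move. For each strand, let $s$ be the function equal
to $1$ on its left, $-1$ on its right, and $0$ on the strand. Each of
$\omega^1,\omega^2$ is a constant plus a sum of terms $v_is/2$. The integral of a
single $s$ never changes, and that of a product $ss'$ changes only when the two
strands become tangent.

Suppose that these strands point the same way. Before the birth there are three
regions, on which $ss'=1,-1,1$. Afterwards there are five, with values
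$1,1,-1,-1,-1$. So $\int ss'\,d\chi$ changes by $-2$, and $J$ changes by $v_iv_j$.
If the strands point opposite ways, the changes are negated. The first case is the
one in which $o$ changes at the corners of the bigon, that is, in which $|e|$ is
even.

At the start we have $J=\int(\omega^1-\omega^2)^2d\chi-2W$. The function
$\omega^1-\omega^2$ is a sum over the two thin bigons of each component
$\Lambda_i$. Each contributes $\pm v_i$ on its interior, $\pm v_i/2$ on its two
sides, and $0$ at its corners. The square of this contribution has integral
$v_i^2(1-\frac14-\frac14)=v_i^2/2$. Where two thin strips cross, the cross term is
a product of two one-dimensional integrals, each a multiple of
$\frac12-1+\frac12=0$. The total is $\sum v_i^2$.
\end{proof}

\begin{proposition}\label{prop:rankT}
The complex $T$ is acyclic, and $b^1(T)=\nu+g_0$.
\end{proposition}

\begin{proof}
We use the invariance theorem in the following form \cite{Che,ENS}; see
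\cite{Mis} for links and \cite[Section 2.1]{LR} for base points. A triple point
move or a base point move induces an isomorphism of dgas. After the birth of a
bigon with positive corner $e$, the dga is isomorphic to the previous one with two
generators $e,e'$ adjoined, where $\partial e=e'$. These isomorphisms are given by
composable words, so they respect the idempotents of all $2\ell$ components.

The complex $T$ is defined at each stage of the isotopy, for any pair of
representations of the two copies on $V$. We transport these representations along
the above isomorphisms. Then $T$ changes only by isomorphisms, except that a birth
adds an acyclic summand and a death removes one. If $e$ runs from a copy of
$\Lambda_j$ to a copy of $\Lambda_i$, the differential of this summand has rank
$\dim\Hom^{k-|e|}(V_j,V_i)$ on $T^k$. At the end of the isotopy $T=0$, so $T$ is
acyclic throughout. For even $N$, a birth adds $(-1)^{|e|}v_iv_j$ to
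$\sum_{k\in\Z/N}(-1)^kb^{k+1}(T)$. By Lemma~\ref{lem:J}, this sum always equals
$J$.

Return to the start of the isotopy and put $s_k=b^{k+1}(T)-g_k$. We must show that
$s_0=\nu$. By Proposition~\ref{prop:T},
$\dim T^k=g_k+g_{k-1}+n_{k-1}+n_{-k}$. Acyclicity gives
$s_{k-1}+s_k=n_{k-1}+n_{-k}$, and hence
\begin{equation}\label{eq:rec}
(-1)^js_{-j}=s_0-\sum_{i=0}^{j-1}(-1)^i(n_{-i-1}+n_i)\qquad(j\ge0).
\end{equation}
If $N=0$, take $j$ large, so that $s_{-j}=0$. If $N$ is odd, take $j=N$ and use
$n_{-i-1}=n_{N-1-i}$. In both cases we get $s_0=\nu$. If $N>0$ is even, then
$\sum(-1)^kg_k=\sum v_i^2$, so $\sum(-1)^ks_k=-2W$ by Lemma~\ref{lem:J}. Summing
\eqref{eq:rec} over $0\le j<N$ gives
\[
-2W=Ns_0-\sum_{i=0}^{N-1}(-1)^i(N-1-i)(n_{N-1-i}+n_i)
=Ns_0-\sum_{i=0}^{N-1}(-1)^i(N-1-2i)\,n_i ,
\]
and again $s_0=\nu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:card} and \ref{thm:rank}]
Apply \eqref{eq:ses} to the sequence of Proposition~\ref{prop:T}. The connecting
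map is an isomorphism because $T$ is acyclic, and $b^1(T'')=b^1(\Hom_-)$. Thus
\[
\nu+g_0=b^1(\Hom_+)+b^1(\Hom_-)+h^1 .
\]
Applying \eqref{eq:ses} to \eqref{eq:pm} gives
\[
b^1(\Hom_+)-b^1(\Hom_-)=b^1(C)+h^0(C)-\dim I^0=g_0+\theta-\dim I^0 .
\]
For the last equality, note that $b^1(C)+h^0(C)=\dim C^0-b^0(C)$, where
$\dim C^0=g_0+g_{-1}$ and $b^0(C)=g_{-1}-\theta$. Adding the two displayed
equations, we find
\[
2b^1(\Hom_+)-2g_0=\nu-h^1-\dim I^0+\theta .
\]
Since $\dim\Hom_+^0-b^0(\Hom_+)=h^0+b^1(\Hom_+)$, this is
Theorem~\ref{thm:rank}. Substituting it into Corollary~\ref{cor:orbit} gives
Theorem~\ref{thm:card}.
\end{proof}

\begin{lemma}\label{lem:chi}
Suppose that $N$ is even, that every component has rotation number zero, and that
$V_i=\kk^d$ in degree $0$ for all $i$. Then $\nu=d^2\chi_*$.
\end{lemma}

\begin{proof}
For $N=0$ this is the definition of $\chi_*$. Let $N>0$, and lift the Maslov
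potential to $\Z$. Consider $d^2\sum_m(-1)^{|m|}|m|$, summed over the mixed chords
$m$. During the sliding it has the same jumps as $J$, and it vanishes at the end,
so it equals $J$. Evaluating it on the chords $y_i,x_i,a^{12},p_a$ gives
$-2W=d^2\sum_a(-1)^{|a|}(2|a|+1)$. A chord of degree $jN+i$, with $0\le i<N$,
therefore contributes $d^2(-1)^i(2j+1)$ to $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Here $\dim G=\ell$, $\theta=0$ and $\nu=\chi_*$, so the first assertion is
Theorem~\ref{thm:rank}. The space $I^0\subset H^0(\Lambda;\kk)=\kk^\ell$ contains
the image of the identity. For a knot it therefore has dimension $1$.

For the counterexample, take two standard unknot fronts, one above the other, whose
adjacent strands cross twice. Give these two strands the same potential. After
resolution there are mixed chords $a_1,a_2$ of degree $0$ and pure chords
$c_1,c_2$ of degree $1$. Over $\F_2$,
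\[
\partial c_1=t_1^{\pm1}+1+a_1a_2,\qquad\partial c_2=t_2^{\pm1}+1+a_2a_1 .
\]
Let $\e(t_i)=\e(a_1)=1$ and $\e(a_2)=0$. Then $dy_1^+=dy_2^+=a_1^+$ and
$dx_i^+=c_i^+$. For every even $N$ this gives $h^0=h^1=\dim I^0=1$,
$\dim\Hom^0-\dim B^0=2$ and $\chi_*=0$. The two sides of \eqref{eq:conj} are $2$
and $1$.
\end{proof}

\begin{remark}
This augmentation is $\Z$-graded, so \cite[Proposition 21]{NRSS} needs the same
correction for links. The relation $h^0=h^2+\ell$ used in its proof should read
$h^0=h^2+\dim I^0$; see \eqref{eq:sym} below. The main theorem of \cite{NRSS} is not
affected.
\end{remark}

\section{Colored ruling polynomials}\label{sec:color}

Let $\Lambda$ be a knot with rotation number zero, let $V=\F_q^d$ in degree $0$,
and put $z=q^{1/2}-q^{-1/2}$. The representation numbers of \cite{LR,MR} are
normalized by a power of $q^{-d^2/2}$, to which each chord contributes separately.
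For $N=0$ the total exponent is $\chi_*$. For $N>0$, a chord of degree $jN+i$ with
$0\le i<N$ contributes $(-1)^i(2j+1)$ if $N$ is even, and $(-1)^i$ if $N$ is odd.
By Lemma~\ref{lem:chi} and the definition of $\nu$, the normalizing factor is
$q^{-\nu/2}$ in all cases.

\begin{proof}[Proof of Corollary \ref{cor:color}]
By \cite[Theorem B]{LR} for $N\ne1$ and by \cite{MR} for $N=1$, the right side of
\eqref{eq:sum} with $f=1$ equals $R^N_{d,\Lambda}(q)$. This proves the first
assertion.

Now let $N=2$. For $\tau\in S_d$ of length $l(\tau)$, let $S_\tau$ be the
Legendrian satellite of $\Lambda$ whose pattern is the positive permutation braid
of $\tau$. Let $B\subset G=GL_d(\F_q)$ be the upper triangular subgroup, so that
$|B|=z^dq^{d^2/2}$. The path subset of this braid is the Bruhat cell $B\tau B$
\cite[Section 4]{LR}, and \cite[Theorem A]{LR} states that
\[
R^2_{S_\tau}(z)=q^{-l(\tau)/2}\,q^{-\nu/2}\,|B|^{-1}\,
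\#\{\rho\mid\rho(t)\in B\tau B\}.
\]
The set of representations is invariant under conjugation by $G$. Therefore
\[
|B|^{-1}\#\{\rho\mid\rho(t)\in B\tau B\}
=|G|^{-1}\sum_\rho\#\{gB\mid g^{-1}\rho(t)g\in B\tau B\}.
\]
The summand on the right is the trace of $\rho(t)T_\tau$ on $\mathbb C[G/B]$, where
$T_\tau$ is the Hecke operator. It equals
$\sum_\lambda\chi^\lambda(\rho(t))\,\varphi_\lambda(T_\tau)$, where the
$\varphi_\lambda$ are the irreducible characters of the Hecke algebra. We index
them so that $\chi^{(d)}$ is trivial. The conjugacy class of $\rho(t)$ depends only
on $[\rho]$, so \eqref{eq:sum} yields
\[
R^2_{S_\tau}(z)=\sum_\lambda\varphi_\lambda(q^{-l(\tau)/2}T_\tau)
\sum_{[\rho]}\chi^\lambda(\rho(t))\frac{q^{\gamma(\rho)/2}}{|\Aut(\rho)|}.
\]
On the other hand, the framed HOMFLY-PT polynomial of $S_\tau$ is
$\sum_\lambda\varphi_\lambda(q^{-l(\tau)/2}T_\tau)P_{\lambda,\Lambda}$ \cite{AM}.
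Normalized as in \cite{LR}, it is a polynomial in $a^{-1}$ with constant term
$R^2_{S_\tau}(z)$ \cite{Rut}. The $\varphi_\lambda$ are linearly independent, so we
may compare their coefficients.
\end{proof}

\section{Regularized homotopy cardinality}\label{sec:zeta}

Propositions~\ref{prop:T} and~\ref{prop:rankT} imply Sabloff duality in the form
$h^k(\Hom_-)=h^{2-k}$. Write $\mu^k=\dim I^k$. The long exact sequence of
\eqref{eq:pm} then gives
\begin{equation}\label{eq:les}
h^k-h^{2-k}=\mu^k+\mu^{k-1}-h^{k-1}(C).
\end{equation}
Suppose that $V$ lies in degree $0$ and $N\neq1$. Then $C$ lies in degrees $0$ and
$1$, and $h^0(C)=h^1(C)$. Taking $k=1$ shows that $\mu^0+\mu^1=h^0(C)$.
Substituting this back into \eqref{eq:les}, we obtain
\begin{equation}\label{eq:sym}
\tilde h^k=\tilde h^{2-k},\qquad\text{where}\quad
\tilde h^k=\begin{cases}h^k-\mu^0,&k\equiv0\pmod N,\\ h^k,&\text{otherwise.}\end{cases}
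\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Let $N>0$, and let $P$ be $N$ or $2N$ according as $N$ is even or odd. The Hurwitz
zeta function satisfies $\zeta(0,x)=\frac12-x$, so
\begin{equation}\label{eq:hurwitz}
Z_\rho(0)=\sum_{k=0}^{P-1}(-1)^kh^k\Big(\frac12-\frac kP\Big).
\end{equation}
If $N=1$, this is $h^0/2$. In that case \eqref{eq:les} gives
$\mu^0=h^0(C)/2=\theta$, so $\gamma=h^0$, as required.

Let $N\ge2$. The difference $h^k-\tilde h^k$ contributes $\mu^0/2$ to
\eqref{eq:hurwitz}. The sequence $u_k=(-1)^k\tilde h^k$ has period $P$ and
satisfies $u_k=u_{2-k}$. Averaging the weights in \eqref{eq:hurwitz} under this
symmetry shows that $\tilde h$ contributes
$u_0+\frac12u_1-\frac1P\sum_{k=0}^{P-1}u_k$. Hence
\[
Z_\rho(0)=\frac{\gamma}{2}-\frac1P\sum_{k=0}^{P-1}u_k .
\]
The last sum vanishes if $N$ is odd. If $N$ is even it equals $-tb_V-\mu^0$,
because $\Hom_+$ has Euler characteristic $-tb_V$.

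Finally, let $N=0$. The symmetry gives
$-tb_V-\mu^0=\sum_ku_k=-2Z_\rho(0)+2u_0+u_1$, which rearranges to
$2Z_\rho(0)=\gamma+tb_V$.
\end{proof}

\begin{remark}
In rank one and for even $N$, the exponent of \cite[Theorem 1.4]{GH} is
$h^0-h^1+h^2-\mu^2$. By \eqref{eq:les} with $k=2$ we have $h^2-\mu^2=h^0-\mu^0$,
so this exponent equals $\gamma$. Their theorem and Theorem~\ref{thm:card} together
show that $q^{-\nu/2}(q-1)^{-\ell}\#\{\cA\to\F_q\}$ is the value of the ruling
polynomial even when the components have nonzero rotation numbers.
\end{remark}

\section{Counting in higher dimensions}\label{sec:high}

Let $\Lambda\subset\R^{2n+1}$ be a closed, connected, chord generic Legendrian
submanifold with vanishing Maslov class, and suppose that $n=2s-1$ is odd. Let
$\cA$ be its dga \cite{EES05} over a field $\kk$ of characteristic $2$, without
homology coefficients. For a $\Z/N$-graded augmentation $\e$, let $L$ be the
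linearized cochain complex, with the dual of a chord $a$ in degree $|a|+1$ modulo
$N$. Let $\delta^k$ be the rank of the map $H^k(\Lambda)\to H^{k+1}(L)$ in the
duality sequence of \cite{EES09}, again with degrees modulo $N$.

For $j\in\Z$, let $l_j$ be the number of chords of integer degree $j-1$, and let
$\beta_j$ be the $j$th mod $2$ Betti number of $\Lambda$. Put
\[
\nu_\Lambda=\sum_{k\equiv s-1\ (\mathrm{mod}\ N)}
\Big(\sum_{j\le k}(-1)^{k-j}(l_j+l_{n-j}+\beta_j)-\beta_{k+1}\Big).
\]
Only finitely many terms are nonzero, since $n$ is odd.

\begin{theorem}\label{thm:high}
For every $N\ge0$ and every $\Z/N$-graded augmentation $\e$,
\[
2b^s(L)+h^s(L)-\delta^s=\nu_\Lambda .
\]
Over $\F_q$, summing over dga homotopy classes, we have
\[
\sum_{[\e]}q^{\sum_{i=1}^{s-1}(-1)^ih^i(L)+(-1)^s(h^s(L)-\delta^s)/2}
=q^{\sum_{i=1}^{s-1}(-1)^i\dim L^i+(-1)^s\nu_\Lambda/2}\ \#\{\cA\to\F_q\}.
\]
\end{theorem}

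\begin{proof}
Form the two-copy with one copy far above the other, perturbed by a Morse function.
We use the description of its rigid disks in \cite[Section 3]{EES09}. Each chord
$a$ gives mixed chords $a^{12}$ and $p_a$, of degrees $|a|$ and $n-2-|a|$, and each
critical point of index $j$ gives a mixed chord of degree $j-1$. The $p_a$ generate
a dg sub-bimodule, as do the $p_a$ together with the critical points. Modulo $2$,
the three subquotients carry the differential of $\partial p_b$ in
Lemma~\ref{lem:M}, the Morse differential, and
$\partial a^{12}=D(\partial a)$.

Hence the complex $T$ has subcomplexes $L\subset X\subset T$. The quotient $C=X/L$
is the Morse cochain complex, with connecting maps of ranks $\delta^k$. The
quotient $T/X$ is the transpose of $L$, with $(T/X)^k$ dual to $L^{n-k}$.

Slide the upper copy away horizontally. By \cite{EES05}, the dga changes by
stabilizations and tame isomorphisms. These are read from boundaries of disks, so
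they respect the link grading. As in Proposition~\ref{prop:rankT}, $T$ is then
reduced to zero by isomorphisms and by adding and removing acyclic pairs of
generators, whose integer degrees are consecutive. Let $t_j$ be the number of
generators of integer degree $j$. Adding a pair in degrees $k$ and $k+1$ raises
$\sum_{j\le k}(-1)^{k-j}t_j$ by one, and does not change the analogous sums for
other values of $k$. Therefore $T$ is acyclic, and
\[
b^s(T)=\sum_{k\equiv s-1}\ \sum_{j\le k}(-1)^{k-j}t_j
=\nu_\Lambda+b^s(C)+h^s(C).
\]
The second equality holds because $t_j$ is $l_j+l_{n-j}$ plus the number of
critical points of index $j$.

On the other hand, $b^s(T/X)=b^{n-s+1}(L)=b^s(L)$. So \eqref{eq:ses} and the long
exact sequence of $L\subset X$ give
\begin{align*}
b^s(T)&=b^s(X)+b^s(L)+h^s(X),\\
b^s(X)&=b^s(L)+b^s(C)+\delta^{s-1},\\
h^s(X)&=h^s(L)-\delta^{s-1}+h^s(C)-\delta^s.
\end{align*}
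These combine to give the first assertion.

Section~\ref{sec:counting} uses only the height filtration. It therefore applies
to $\cA$, with $V=\kk$ and no generator $t$. Here $\Hom(\e,\e)=\kk\oplus L$,
isomorphism is dga homotopy, and $|\Aut(\e)|=(q-1)q^{h^0(L)}$. By
Corollary~\ref{cor:orbit}, the homotopy class of $\e$ has $q^{b^1(L)}$ elements.
Finally,
\[
b^1(L)=\sum_{i=1}^{s-1}(-1)^{i-1}\big(\dim L^i-h^i(L)\big)+(-1)^{s-1}b^s(L).
\]
Substitute the first assertion and sum over homotopy classes.
\end{proof}

\begin{remark}
The formula $q^{b^1(L)}$ for the size of a homotopy class holds in every
dimension; see \cite{GL} for the relation between homotopy and isomorphism in
higher-dimensional augmentation categories. If $N$ is zero or odd, the relations
$\dim L^k=b^k(L)+h^k(L)+b^{k+1}(L)$ already express $b^1(L)$ through cohomology and
chord counts. This leaves the case in which $n$ and $N>0$ are both even. There the
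contributions of $L$ and its transpose to $\sum(-1)^kb^k(T)$ cancel, and we do not
obtain a formula.
\end{remark}

\end{document}
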